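\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\ic}{\mathrm{ic}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator*{\dlimsup}{d-lim\,sup}
\DeclareMathOperator*{\slim}{lim^{\ast}}

\begin{document}

\title[Oseledets splittings without integrability]
{Oseledets splittings without integrability\\
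for matrix and Perron--Frobenius cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We remove the integrability hypothesis from the semi-invertible
Multiplicative Ergodic Theorem. Every measurable matrix cocycle over an
ergodic automorphism has an equivariant direct sum of Oseledets spaces, on
which the Lyapunov exponents exist as limits along a set of times of density
one. Every vector outside this sum grows superexponentially along a set of
times of upper density one.

For cocycles of bounded operators between arbitrary Banach spaces, assuming
only that volume growth is measurable, we prove a dichotomy: either the norm
grows superexponentially along a set of times of upper density one, or there
is an Oseledets splitting above the index of compactness.

The dichotomy applies to measurable families of piecewise monotone interval
maps acting on functions of bounded variation. We construct a non-integrable
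Perron--Frobenius cocycle with an exceptional exponent, and give examples
showing that the modes of convergence in our theorems cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}

A distribution of mass carried by a time-dependent system may keep a
recognisable shape long after neighbouring trajectories have separated.
Froyland, Lloyd and Quas \cite{FLQ10} proposed to locate such coherent
structures by means of the Oseledets spaces of a Perron--Frobenius cocycle.
As the operators involved are not invertible, they proved a
\emph{semi-invertible} form of the Multiplicative Ergodic Theorem (MET) of
Oseledets \cite{O68}. It says that a measurable cocycle of $d\times d$
matrices over an ergodic automorphism admits an equivariant splitting of
$\R^d$ into spaces of exact exponential growth, provided that
\begin{equation}\label{eq:int}
\int\log^+\|A(\omega)\|\,\mathrm{d}\PP(\omega)<\infty .
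\end{equation}

Later work has enlarged the class of spaces. Building on \cite{T87} and
\cite{LL10}, the theorem was extended to $\PP$-continuous cocycles on Banach
spaces in \cite{FLQ13}, and to strongly measurable cocycles on separable
spaces in \cite{GQ14}. Approaches through volume growth are developed in
\cite{B16,GQ15,L21}, and compact cocycles on fields of Banach spaces are
treated in \cite{VR19}. Most recently, Zaidan \cite{Z26} proved effective
versions of the MET for deterministic sequences of operators. He deduced the
semi-invertible theorem on a broad class of non-separable spaces, and applied
it to jointly measurable random Lasota--Yorke maps acting on the space $\BV$
of functions of bounded variation.

Each of these theorems for random cocycles assumes \eqref{eq:int}. That
condition is not necessary. It is destroyed by measurable changes of
coordinates, which preserve equivariant splittings, and it can fail for a
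Perron--Frobenius cocycle merely because the maps occasionally have very many
branches. Our aim is to find out what is true when it is dropped.

For matrices we prove an MET with no hypothesis beyond measurability (see
Theorem \ref{thm:matrix}). There are always Oseledets spaces, on which the
exponents exist as limits in density, and every vector outside their sum grows
superexponentially along a set of times of upper density one. For operators on
arbitrary Banach spaces we obtain a necessary and sufficient condition for a
splitting with exponents less than $+\infty$ (see Theorem \ref{thm:main}): the
norm of the cocycle should obey an exponential bound on a set of times of
positive lower density. Under \eqref{eq:int} the limits are ordinary ones, and
we return to the known setting. Convergence in density was introduced into the
MET by Lipatov and Stepin (see \cite{Li21}) for cocycles over flows. There
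every time-$t$ map is assumed log-integrable, so the discrete-time hypothesis
is not weakened.

There are two new steps. The first is a zero--one law for submultiplicative
cocycles (Lemma \ref{lem:zeroone}), which turns a bound at a positive
proportion of times into a bound at all times. The second is a finiteness
argument in the Grassmannian (Section \ref{sec:matrixproof}), which transfers
this law from norms to individual vectors. Between them we need a
deterministic splitting theorem for sequences of operators. Results of that
type are due to Zaidan \cite{Z26} and, under uniform hypotheses, to Quas,
Thieullen and Zarrabi \cite{QTZ19}. We include a short proof of the version
that we use, and claim no novelty for its statement.

Finally, we apply the theorem to interval maps (see the Corollary in Section
\ref{sec:statements}), construct a non-integrable Perron--Frobenius cocycle
with an exceptional exponent (see Theorem \ref{thm:example}), and show in
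Section \ref{sec:sharp} that several natural strengthenings of our results are
false.

\section{Preliminaries}

\subsection{Sets of times}

Throughout, $\sigma$ is an ergodic automorphism of a complete probability
space $(\Omega,\F,\PP)$. We write $\underline{d}(S)$ for the lower density of
$S\subset\N$. A sequence $(x_n)$ \emph{converges in density} if it converges
along a set of density one, and we put
\[
\dlimsup x_n=\inf\{t:\{n:x_n>t\}\text{ has density zero}\}.
\]
A measurable $K\colon\Omega\to[1,\infty)$ is \emph{tempered} if
$\log K(\sigma^n\omega)=o(|n|)$ as $n\to\pm\infty$ for almost every $\omega$.
We use four elementary facts.
\begin{enumerate}[(E1)]
\item If $\PP(H)>0$, then for almost every $\omega$ the nearest visits of the
orbit to $H$ before and after time $n$ lie within $o(|n|)$ of $n$.
\item If $K\colon\Omega\to[1,\infty)$ is measurable, then for almost every
$\omega$ we have $\log K(\sigma^n\omega)\le\sqrt{|n|}$ on a set of times of
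density one, in both directions.
\item A measurable $f$ with $f\ge f\circ\sigma$ is almost everywhere constant.
\item If $\{n:x_n>a\}$ has upper density one for every $a\in\N$, then
$x_n\to+\infty$ along a set of upper density one.
\end{enumerate}
The first two follow from Birkhoff's theorem and the third from ergodicity.
For the last, choose $N_a>aN_{a-1}$ so that $\{n:x_n>a\}$ fills a proportion at
least $1-1/a$ of $[1,N_a]$, and use its part in $(N_{a-1},N_a]$.

We also use two standard theorems. By Kingman's theorem \cite{Ki68}, if
$(h_n)$ is a subadditive sequence of measurable functions over an ergodic
system, with values in $[-\infty,\infty)$ and with $h_1^+$ integrable, then
$h_n/n\to\inf_n\frac1n\int h_n$ almost everywhere. By the \emph{projection and
selection theorems} \cite[Theorems III.22 and III.23]{CV77}, if $Y$ is a
standard Borel space and $\Gamma\subset\Omega\times Y$ is product measurable,
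then the projection of $\Gamma$ to $\Omega$ lies in $\F$, and on it $\Gamma$
contains the graph of a measurable map.

We call measurable functions $f_n\colon\Omega\to[0,\infty)$, $n\ge0$,
\emph{submultiplicative} if $f_0\le1$ and
$f_{m+n}(\omega)\le f_m(\sigma^n\omega)f_n(\omega)$.

\begin{lemma}\label{lem:tempered}
Let $(f_n)$ be submultiplicative and
$C_a(\omega)=\max\{1,\sup_ne^{-an}f_n(\omega)\}$. If
$\limsup\frac1n\log f_n<\infty$ on a set of positive measure, then $C_a$ is
finite almost everywhere for large $a$. If $\log^+f_1$ is integrable, then
$C_a$ is finite and tempered for large $a$.
\end{lemma}

\begin{proof}
Put $\psi=\log^+(e^{-a}f_1)$, so that $C_a\le e^{\psi}\,C_a\circ\sigma$. For
large $a$ the set $\{C_a<\infty\}$ has positive measure. It contains its
preimage, so it has full measure. If $\log^+f_1$ is integrable, the first
hypothesis holds by Birkhoff's theorem. Let $n^+$ be the first visit after
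time $n$ to a set of positive measure on which $C_a\le c$. Then
\[
\log C_a(\sigma^n\omega)\le\log c+\sum_{n\le i<n^+}\psi(\sigma^i\omega)=o(|n|)
\]
by (E1) and Birkhoff's theorem.
\end{proof}

\subsection{Cocycles and volume growth}

Let $T\colon X\to Y$ be a bounded operator between real Banach spaces. For
$k\ge1$ define
\begin{align}
J_k(T)&=\sup_{x_1,\dots,x_k}
\frac{\Leb\{a\in\R^k:\|\sum a_ix_i\|\le1\}}
{\Leb\{a\in\R^k:\|\sum a_iTx_i\|\le1\}},\label{eq:J}\\
D_k(T)&=\sup\bigl\{|\det(\theta_i(Tx_j))_{i,j\le k}|:
\|x_j\|\le1,\ \theta_i\in Y^*,\ \|\theta_i\|\le1\bigr\}.\nonumber
\end{align}
The first supremum is over linearly independent vectors, and is $0$ if there
are none. We put $D_0=1$. Thus $J_k(T)$ is the largest factor by which $T$
expands $k$-dimensional volume, as in \cite{B16}, while $D_k$ is the
determinant used in \cite{GQ15}. We have $J_1(T)=D_1(T)=\|T\|$ and
\begin{gather*}
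J_k(ST)\le J_k(S)J_k(T),\qquad J_k(T)\le\|T\|^k,\\
D_k(STR)\le\|S\|^kD_k(T)\|R\|^k,\qquad
D_k(T)\le k\|T\|D_{k-1}(T)\le k!\,\|T\|^k .
\end{gather*}
The \emph{index of compactness} $\|T\|_\ic$ is the infimum of those $\rho$ for
which the image of the unit ball can be covered by finitely many balls of
radius $\rho$. It satisfies $\|STR\|_\ic\le\|S\|\|T\|_\ic\|R\|$, and
$\|T\|_\ic\le\|T-F\|$ if $F$ has finite rank. Put
$u(T)=\limsup_kJ_k(T)^{1/k}$; then $u(ST)\le u(S)u(T)$ and $u(T)\le\|T\|$.

\begin{lemma}\label{lem:compare}
We have $J_k(T)/k!\le D_k(T)\le(k!)^3J_k(T)$ and $u(T)\le2\|T\|_\ic$.
\end{lemma}

\begin{proof}
Recall that a finite-dimensional normed space has an \emph{Auerbach basis},
that is, a basis of unit vectors whose coordinate functionals have norm one.
In these coordinates the unit ball lies between the unit balls of $\ell^1$ and
$\ell^\infty$. Let $T$ be injective on the $k$-dimensional space $E$, and let
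$t$ be the modulus of the determinant of $T|_E$ in Auerbach bases of $E$ and
$TE$. For any basis of $E$, the quotient in \eqref{eq:J} lies between $t/k!$
and $k!\,t$. By the Hahn--Banach theorem $t\le D_k(T)$. If $x_j\in E$ and
$\theta_i$ have norm at most one, then $|\det(\theta_i(Tx_j))|\le(k!)^2t$. This
proves the first assertion.

If $N$ balls of radius $\rho$ cover the image of the unit ball of $X$, then
$N$ balls of $TE$ of radius $2\rho$ cover the image of the unit ball of $E$.
Hence $J_k(T)\le N(2\rho)^k$.
\end{proof}

\begin{definition}
A \emph{cocycle} $L$ consists of real Banach spaces $X_\omega$ and bounded
operators $L_\omega\colon X_\omega\to X_{\sigma\omega}$. We write
$L^{(n)}_\omega=L_{\sigma^{n-1}\omega}\cdots L_\omega$. We say that $L$
satisfies (M) if $\omega\mapsto J_k(L^{(n)}_\omega)$ is measurable for all $k$
and $n$.

We call $L$ \emph{Borel} if $X_\omega=X$ is a fixed space carrying a standard
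Borel structure in which the norm, the vector space operations and the map
$(\omega,x)\mapsto L_\omega x$ are measurable.
\end{definition}

Borel cocycles satisfy (M): the quotient in \eqref{eq:J} for $T=L^{(n)}_\omega$
is measurable in $(\omega,x_1,\dots,x_k)$ by Tonelli's theorem, and the
projection theorem applies. They include all strongly measurable cocycles on
separable spaces. The quotient in \eqref{eq:J} is also lower semicontinuous in
$(T,x_1,\dots,x_k)$. Hence (M) holds for generators that are measurable and
separably valued in the operator norm, as in \cite{FLQ13}, and for the fields
of separable spaces in \cite{VR19}, where the supremum can be taken over
countably many sections.

\section{The index of compactness of the transfer cocycle}\label{sec:transfer}

Let $I=[0,1]$. We give $\BV\subset L^1(I)$ the norm $\|f\|=\|f\|_1+\var f$,
where $\var f$ is the least variation of a representative of $f$. Note that
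$\|f\|_\infty\le\|f\|$.

\begin{definition}
A map $T\colon I\to I$ is \emph{admissible} if there are countably many
disjoint open intervals $Z\subset(0,1)$, of total length one, on each of which
$T$ is $C^1$ with $DT\ne0$, and if the function $g_T$, equal to $1/|DT|$ on
these intervals and to $0$ elsewhere, has finite pointwise variation.
\end{definition}

These are essentially the maps of Rychlik \cite{R83}, with no expansion
required. The Perron--Frobenius operator is
$\P_Tf(x)=\sum_{Ty=x}g_T(y)f(y)$. Write $\theta(T)=\sup g_T$, and note that
$\max\{1,\theta(T)\}\le\|\P_T1\|_\infty$. A composition of admissible maps is
admissible, because $g_{S\circ T}=g_T\cdot g_S\circ T$ has variation at most
$\theta(S)\var_{\bar Z}g_T+(\var g_S+2\theta(S))\sup_Zg_T$ on each $\bar Z$, and
$\sum_Z\sup_Zg_T\le\var g_T$.

The next lemma is the estimate behind Keller's formula \cite{K84} for the
essential spectral radius; compare \cite{FLQ13}.

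\begin{lemma}\label{lem:keller}
If $T$ is admissible, then
\[
\var\P_Tf\le\theta(T)\var f+\|f\|_\infty\var g_T
\quad\text{and}\quad
\tfrac16\theta(T)\le\|\P_T\|_\ic\le10\,\theta(T).
\]
\end{lemma}

\begin{proof}
Write $g=g_T$ and $\theta=\theta(T)$, and represent $f$ by a function of least
variation. Since $g$ vanishes at the endpoints of each $Z$, we have
$\var\P_Tf\le\sum_Z\var_{\bar Z}(gf)\le\var(gf)$. The first inequality follows.

Cut $I$ into finitely many intervals $J$ of length at most $\theta$, such that
$g$ has variation at most $\theta$ on the interior of each. Then
$\var_{\bar J}g\le3\theta$. If $f$ has mean zero on each $J$, then
$\sup_{\bar J}|f|\le\var_{\bar J}f$. Hence $\var(gf)\le4\theta\var f$ and
$\|f\|_1\le\theta\var f$, so $\|\P_Tf\|\le5\theta\var f$. The operator $E$ that
averages over the intervals $J$ has finite rank and does not increase
variation. Therefore $\|\P_T-\P_TE\|\le10\,\theta$.

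Finally, choose infinitely many disjoint intervals $J_i$, inside a single $Z$,
on which $g\ge\theta/2$. The functions $\frac13\chi_{J_i}$ lie in the unit ball,
and their images are at mutual distance at least $\theta/3$.
\end{proof}

A \emph{measurable family} of admissible maps is one for which
$(\omega,x)\mapsto T_\omega(x)$ is measurable. We write $\P_\omega=\P_{T_\omega}$
and $T^{(n)}_\omega=T_{\sigma^{n-1}\omega}\circ\dots\circ T_\omega$.

\begin{proposition}\label{prop:transfer}
The Perron--Frobenius cocycle of a measurable family of admissible maps is a
Borel cocycle on $\BV$. If $\log\|\P_\omega1\|_\infty$ is integrable and
$\var g_{T_\omega}\le b(\omega)$ for a tempered function $b$, then
$\|\P^{(n)}_\omega\|\le K(\omega)e^{an}$ for some $a\in\R$ and some tempered $K$.
\end{proposition}

\begin{proof}
Variation is lower semicontinuous on $L^1$. So $\BV$ is a Borel subset of
$L^1$, and its norm is measurable for the inherited Borel structure. For
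bounded Borel $\phi$, the integral
$\int\phi\,\P_\omega f=\int(\phi\circ T_\omega)f$ is measurable in $\omega$. By
Pettis' theorem $\P_\omega f\in L^1$ is measurable in $\omega$. It is
continuous in $f\in L^1$, and hence jointly measurable.

Put $H_n(\omega)=\prod_{i<n}\|\P_{\sigma^i\omega}1\|_\infty$. Then
$\|\P^{(n)}_\omega f\|_\infty\le H_n(\omega)\|f\|_\infty$, and induction with
Lemma \ref{lem:keller} gives
\[
\|\P^{(n)}_\omega\|\le H_n(\omega)\Bigl(1+\sum_{i<n}b(\sigma^i\omega)\Bigr).
\]
By Lemma \ref{lem:tempered}, $\sup_ne^{-(a-1)n}H_n$ is tempered for large $a$.
The function $\sup_ne^{-n}(1+\sum_{i<n}b\circ\sigma^i)$ is tempered because
$b$ is. Let $K$ be their product.
\end{proof}

\section{A Multiplicative Ergodic Theorem without integrability}
\label{sec:statements}

We begin with matrices, where nothing need be assumed. Write
$A^{(n)}(\omega)=A(\sigma^{n-1}\omega)\cdots A(\omega)$.

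\begin{theorem}\label{thm:matrix}
Let $A\colon\Omega\to M_d(\R)$ be any measurable map. There are $\ell\ge0$,
exponents $\infty>\lambda_1>\dots>\lambda_\ell\ge-\infty$, positive integers
$m_1,\dots,m_\ell$ and measurable families of subspaces
$W_j(\omega)\subset\R^d$ such that, for almost every $\omega$:
\begin{enumerate}[\upshape(i)]
\item $\dim W_j(\omega)=m_j$, and the sum
$V(\omega)=W_1(\omega)\oplus\dots\oplus W_\ell(\omega)$ is direct;
\item $A(\omega)W_j(\omega)\subset W_j(\sigma\omega)$, with equality when
$\lambda_j$ is finite;
\item if $v\in W_j(\omega)\setminus\{0\}$, then
$\frac1n\log\|A^{(n)}(\omega)v\|\to\lambda_j$ in density;
\item if $v\notin V(\omega)$, then $\frac1n\log\|A^{(n)}(\omega)v\|\to+\infty$
along a set of times of upper density one.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section \ref{sec:matrixproof}.
\end{proof}

For a cocycle of operators we distinguish two types of behaviour.
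\begin{enumerate}
\item[(U)] For almost every $\omega$, $\frac1n\log\|L^{(n)}_\omega\|\to+\infty$
along a set of times of upper density one.
\item[(B)] There are $a\in\R$ and a measurable $K\colon\Omega\to[1,\infty)$ such
that $\|L^{(n)}_\omega\|\le K(\omega)K(\sigma^n\omega)e^{an}$ for almost every
$\omega$ and all $n\ge0$.
\end{enumerate}
In case (B), we write $\slim$ for a limit that holds along every sequence of
times $n$ with $\log K(\sigma^n\omega)=o(|n|)$. By (E2), such a limit is a limit
in density. If $K$ is tempered, it is an ordinary limit.

\begin{theorem}\label{thm:main}
Let $L$ be a cocycle satisfying {\upshape(M)}. Then exactly one of
{\upshape(U)} and {\upshape(B)} holds.

In case {\upshape(B)} there are $0\le r\le\infty$, $\kappa\in[-\infty,\infty)$,
real numbers $\lambda_1>\lambda_2>\dots>\kappa$ and positive integers $m_j$,
indexed by the integers $1\le j\le r$, with the following properties. If
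$r=\infty$ then $\lambda_j\to\kappa$; otherwise we put $\lambda_{r+1}=\kappa$.
For $\omega$ in an invariant set of full measure there are subspaces
$W_j(\omega)$, $j\le r$, and closed subspaces $V_j(\omega)$, $j\le r+1$, with
$V_1(\omega)=X_\omega$, such that:
\begin{enumerate}[\upshape(i)]
\item $\dim W_j(\omega)=m_j$ and
$V_j(\omega)=W_j(\omega)\oplus V_{j+1}(\omega)$;
\item $L_\omega W_j(\omega)=W_j(\sigma\omega)$ and
$L_\omega V_j(\omega)\subset V_j(\sigma\omega)$;
\item $\slim_{n\to\infty}\frac1n\log\|L^{(n)}_\omega v\|=\lambda_j$ for
$v\in V_j(\omega)\setminus V_{j+1}(\omega)$ and $j\le r$, and
$\slim_{n\to\infty}\frac1n\log\|L^{(n)}_\omega|_{V_j(\omega)}\|=\lambda_j$ for
$j\le r+1$;
\item if $v\in W_j(\omega)\setminus\{0\}$ and $v_n\in W_j(\sigma^n\omega)$,
$n<0$, are its preimages, then
$\slim_{n\to-\infty}\frac1n\log\|v_n\|=\lambda_j$;
\item the projection $\Pi_j(\omega)$ onto $\bigoplus_{i\le j}W_i(\omega)$ along
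$V_{j+1}(\omega)$ satisfies
$\slim_{n\to\pm\infty}\frac1n\log\|\Pi_j(\sigma^n\omega)\|=0$;
\item $\slim_{n\to\infty}\frac1n\log\|L^{(n)}_\omega\|_\ic=\kappa$.
\end{enumerate}
The spaces do not depend on $a$ or $K$, since
\begin{equation}\label{eq:char}
\begin{aligned}
V_j(\omega)&=\{v:\dlimsup\tfrac1n\log\|L^{(n)}_\omega v\|\le\lambda_j\},\\
W_j(\omega)&=\{v\in V_j(\omega):\dlimsup\tfrac1n\log\|v_{-n}\|\le-\lambda_j\\
&\hspace{8em}\text{for some backward orbit $(v_{-n})$ of $v$}\}.
\end{aligned}
\end{equation}
If $L$ is Borel, then each $W_j$ has a measurable basis. Moreover:
\begin{enumerate}[\upshape(a)]
\item if $\limsup\frac1n\log\|L^{(n)}_\omega\|<\infty$ on a set of positive
measure, then {\upshape(B)} holds, and each limit in {\upshape(iii)} is also the
limit superior over all $n$;
\item if $\log^+\|L_\omega\|$ is integrable, then {\upshape(B)} holds with $K$
tempered.
\end{enumerate}
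\end{theorem}

\begin{proof}
See Section \ref{sec:mainproof}.
\end{proof}

\begin{remarks}
\
\begin{enumerate}
\item Conclusion (iii) with $j=1$ is incompatible with (U). So the splitting of
Theorem \ref{thm:main} exists \emph{if and only if} (U) fails. To exclude (U) it
suffices that, for a set of $\omega$ of positive measure, some bound
$\|L^{(n)}_\omega\|\le e^{an}$ holds on a set of times of positive lower density.
\item By Theorem \ref{thm:matrix}, the conclusion of the theorem of
\cite{FLQ10} holds verbatim if and only if, for almost every $\omega$, the limit
$\lim\frac1n\log\|A^{(n)}(\omega)v\|$ exists in $[-\infty,\infty)$ for every $v$.
By (a), it holds with $\limsup$ in place of $\lim$ if and only if
$\limsup\frac1n\log\|A^{(n)}(\omega)\|<\infty$ almost everywhere.
\item In case (U), Theorem \ref{thm:matrix} still describes every vector. Its
proof uses finite dimension, and we make no corresponding claim for operators.
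\end{enumerate}
\end{remarks}

We now apply Theorem \ref{thm:main} to the cocycles of Section
\ref{sec:transfer}.

\begin{corollary}
The Perron--Frobenius cocycle on $\BV$ of any measurable family of admissible
maps satisfies either {\upshape(U)} or {\upshape(B)}. In case {\upshape(B)} it has
the splitting of Theorem \ref{thm:main}, with
\[
\kappa=\vartheta:=\slim_{n\to\infty}\frac1n\log\theta(T^{(n)}_\omega)
\qquad\text{and}\qquad\lambda_1=\max\{0,\vartheta\}.
\]
If $\log\|\P_\omega1\|_\infty$ is integrable (for instance, if the maps preserve
Lebesgue measure) and $\var g_{T_\omega}$ is bounded by a tempered function,
then {\upshape(B)} holds and all the limits are ordinary limits.
\end{corollary}

\begin{proof}
Apart from the value of $\lambda_1$, this follows from Proposition
\ref{prop:transfer} and from Lemma \ref{lem:keller} applied to $T^{(n)}_\omega$.
We have $\lambda_1\ge\vartheta$, and $\lambda_1\ge0$ because
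$\|\P^{(n)}_\omega1\|_1=1$. Suppose that $\lambda_1>\vartheta$. Then $W_1$ is
finite-dimensional with a measurable basis. So there is a set of positive
measure on which $K\le c$ and $\|f\|\le c\|f\|_1$ for all $f\in W_1(\omega)$. At
the visits to this set, $\|\P^{(n)}_\omega f\|\le c\|f\|_1$ for
$f\in W_1(\omega)$. Hence $\lambda_1\le0$.
\end{proof}

\section{Construction of a non-integrable cocycle with exceptional spectrum}

We perturb a map with two almost-invariant intervals by random shuffles. The
shuffles are occasionally so fine that \eqref{eq:int} fails.

\begin{theorem}\label{thm:example}
Over the dyadic odometer there is a measurable family of Lebesgue
measure-preserving, piecewise-affine maps of slope $4$ such that:
\begin{enumerate}[\upshape(i)]
\item $\int\log^+\|\P_\omega\|\,\mathrm{d}\PP=\infty$;
\item the conclusions of Theorem \ref{thm:main} hold on $\BV$ with ordinary
limits, with $\lambda_1=0$ and $\kappa=-\log4$;
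\item $-\log2$ is one of the exponents $\lambda_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be the group of $2$-adic integers with Haar measure, and let
$\sigma\omega=\omega+1$. Put
\[
B_k=\{\omega:\ \omega\bmod4^k\in\{0,\dots,2^k-1\}\},\qquad
\varphi=\sum_{k\ge1}2^k\chi_{B_k}.
\]
Since $\PP(B_k)=2^{-k}$, the function $\varphi$ is finite almost everywhere and
is not integrable. The probability that $\sigma^n\omega\in B_k$ for some
$|n|\le k2^k$ is at most $(2k+1)2^{-k}$. By the Borel--Cantelli lemma, almost
surely
\[
\varphi(\sigma^n\omega)\le O(1)+\sum_{k:\,k2^k<|n|}2^k=o(|n|).
\]
So $N(\omega)=\lceil e^{\varphi(\omega)}\rceil$ is tempered.

Let $S$ map $[(i-1)/8,i/8]$ with slope $4$ onto $[0,1/2]$ for $i=1,2,3,5$, and
onto $[1/2,1]$ for $i=4,6,7,8$. Let $E_\omega$ cut $[0,1/8]$ into $2N(\omega)$
equal pieces and permute them by translations, sending the first $N(\omega)$ to
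the odd-numbered positions. Outside $[0,1/8]$ let $E_\omega$ be the identity.
Put $T_\omega=S\circ E_\omega$.

These maps preserve Lebesgue measure and $\var g_{T_\omega}=N(\omega)+7/2$, so
the Corollary gives (ii). The image of $\chi_{[0,1/16]}$ has variation
$(2N(\omega)-1)/4$, which gives (i). Finally,
$f=\chi_{[0,1/2]}-\chi_{[1/2,1]}$ satisfies $\P_\omega f=f/2$ for every
$\omega$, which gives (iii).
\end{proof}

\section{Construction of cocycles showing sharpness}\label{sec:sharp}

In the first two examples, $\sigma$ shifts a sequence $(\xi_n)_{n\in\Z}$ of
independent, identically distributed, non-negative random variables with
$\PP(\xi_0>t)=1/(t\log t)$ for large $t$. By the Borel--Cantelli lemma,
$\limsup\xi_n/n=\limsup\xi_{-n}/n=\infty$ almost surely. On the other hand
$\frac1n\max_{0\le i<n}\xi_i\to0$ in probability.

\begin{example}[Limits in density are needed]
Let $d=1$ and $A=e^{\xi_0-\xi_1}$, so that $A^{(n)}=e^{\xi_0-\xi_n}$. Then
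$\frac1n\log A^{(n)}$ tends to $0$ in density, but its limit inferior is
$-\infty$. The reciprocal cocycle satisfies (B) with $K=e^{\xi_0}$, although its
limit superior is $+\infty$.
\end{example}

\begin{example}[The space $V(\omega)$ need not have an equivariant complement]
Let
\[
A=\begin{pmatrix}e&0\\e^{\xi_0}&1\end{pmatrix},\qquad\text{so that}\qquad
A^{(n)}=\begin{pmatrix}e^n&0\\\sum_{i<n}e^{i+\xi_i}&1\end{pmatrix}.
\]
The vertical axis is invariant with exponent $0$, and all other vectors grow at
least like $e^n$. A measurable equivariant complement would be spanned by
$(1,y(\omega))$, where $y\circ\sigma=(y+e^{\xi_0})/e$. Thus
\[
y(\omega)=e^{-n}y(\sigma^{-n}\omega)+\sum_{i=1}^ne^{\xi_{-i}-i}.
\]
The sum diverges, while by recurrence the first term tends to $0$ along a
subsequence. So there is no such complement. By Theorem \ref{thm:matrix},
$V(\omega)$ is the vertical axis, and (U) holds.

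Nevertheless $\frac1n\log\|A^{(n)}\|\to1$ in probability. The proportion of
$n\le N$ with $\|A^{(n)}\|\le e^{2n}$ therefore tends to $1$ in $L^1$, and these
times almost surely have upper density one. So neither convergence in
probability nor an exponential bound on a set of upper density one implies a
splitting. Also, the sets of times in (U) and in Theorem \ref{thm:matrix}(iv)
cannot be required to have positive lower density.
\end{example}

\begin{example}[Strong measurability cannot replace (M)]
Let $\sigma$ be an irrational rotation, and use the axiom of choice to find
$N\colon\Omega\to\Z$ with $N\circ\sigma=N+1$. On $\ell^2(\Omega)$ put
$L_\omega x=\langle x,e_\omega\rangle e_{\sigma\omega}$ if $N(\omega)\ge0$, and
$L_\omega=0$ otherwise. These are contractions of rank at most one. For each
$x$ we have $L_\omega x=0$ outside a countable set, so $L$ is strongly
measurable. Yet every orbit contains points with top exponent $0$ and points
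with top exponent $-\infty$.
\end{example}

\begin{example}[There is no splitting beyond $\kappa$]
If $V$ is closed and of finite codimension, then
$\|L^{(n)}_\omega\|_\ic\le c\|L^{(n)}_\omega|_V\|$ with $c$ independent of $n$. So
no such space has growth rate below $\kappa$. Nor does a gap below $\kappa$
yield an infinite-dimensional splitting. On $\ell^1\oplus\R$ let
$L(x,t)=(Sx,\sum x_i)$, where $Se_i=w_ie_{i+1}$, $w_{2^k}=1/k$ for $k\ge1$, and
$w_i=1$ otherwise. Vectors with $x\ne0$ have exponent $0$, and $L$ annihilates
$\{0\}\oplus\R$. A closed invariant complement to this line would be the graph
of a bounded functional $\psi$ with $\psi(e_{i+1})=1/w_i$, which is impossible.
\end{example}

The invertibility of $\sigma$ cannot be dropped either, even under
\eqref{eq:int}; see \cite{FLQ13}.

\section{Proof of the Multiplicative Ergodic Theorem for operators}
\label{sec:mainproof}

We first prove the zero--one law. Its proof cuts an orbit into good segments, in
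the manner of the proof of Kingman's theorem in \cite{KW82}. Here, however, we
never leave the good set, so no bad segment has to be estimated.

\begin{lemma}\label{lem:zeroone}
Let $(f_n)$ be submultiplicative, and put
\[
\delta(\omega)=\sup_{a\in\N}\underline{d}\{n:f_n(\omega)\le e^{an}\}.
\]
If $\delta>0$ on a set of positive measure, then there are $a\in\N$ and a
measurable $K\colon\Omega\to[1,\infty)$ with
$f_n(\omega)\le K(\omega)K(\sigma^n\omega)e^{an}$ for almost every $\omega$ and
all $n$. In particular $\delta=1$ almost everywhere.
\end{lemma}

\begin{proof}
Since $f_{n+1}(\omega)\le f_n(\sigma\omega)f_1(\omega)$, we have
$\delta\ge\delta\circ\sigma$. By (E3), $\delta$ is a positive constant. Choose
$a$ and $n_0$ so large that
\[
E=\bigl\{\omega:\ \#\{1\le m\le n:f_m(\omega)\le e^{am}\}\ge\delta n/2
\text{ for all }n\ge n_0\bigr\}
\]
has measure greater than $1-\delta/4$. By Birkhoff's theorem for $\sigma^{-1}$,
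there are $n_1\ge n_0$, $c\ge1$ and a set $H\subset E$ of positive measure such
that every $\omega\in H$ satisfies
\begin{align*}
\#\{0\le i<n:\sigma^{-i}\omega\notin E\}&\le\delta n/4&&\text{for }n\ge n_1,\\
f_n(\sigma^{-n}\omega)&\le c&&\text{for }0\le n\le n_1.
\end{align*}
We show by induction on $n$ that
\begin{equation}\label{eq:chain}
f_n(\omega)\le ce^{an}\qquad\text{whenever }\omega\in E\text{ and }
\sigma^n\omega\in H.
\end{equation}
This is clear for $n\le n_1$. Let $n>n_1$. At least $\delta n/2$ of the times
$m\in[1,n]$ have $f_m(\omega)\le e^{am}$, and at most $\delta n/4$ of the times
in $[1,n]$ have $\sigma^m\omega\notin E$. So some $m\in[1,n]$ has both
$f_m(\omega)\le e^{am}$ and $\sigma^m\omega\in E$. The induction hypothesis gives
$f_{n-m}(\sigma^m\omega)\le ce^{a(n-m)}$, and \eqref{eq:chain} follows.

Let $s(\omega)$ and $t(\omega)$ be the least non-negative integers with
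$\sigma^{s(\omega)}\omega\in H$ and $\sigma^{-t(\omega)}\omega\in H$. Put
\[
K(\omega)=c\max\bigl\{1,f_1(\omega),\dots,f_{s(\omega)}(\omega),
f_{t(\omega)}(\sigma^{-t(\omega)}\omega)\bigr\}.
\]
If $n<s(\omega)$, then $f_n(\omega)\le K(\omega)$. Otherwise, split $[0,n]$ at
the first and last visits to $H$ and apply \eqref{eq:chain} to the middle part.
This gives the required bound. The last assertion follows from (E2).
\end{proof}

Next we approximate an operator by one of rank $k$. The following is a form of
the maximal volume principle of Goreinov and Tyrtyshnikov \cite{GT01}, arranged
so that a single choice serves for every factorisation.

\begin{lemma}\label{lem:cross}
Let $Z\colon X\to Y$ be bounded, with $D_k(Z)>0$. There is an operator
$S\colon Y\to X$ of rank $k$ with $SZS=S$ and with the following property. For
every factorisation $Z=Z_3Z_2Z_1$ through Banach spaces, the operator
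$G=Z_1SZ_3$ satisfies
\[
\|G\|\le k^2\Delta\,D_{k-1}(Z_2),\qquad
\|Z_2-Z_2GZ_2\|\le\Delta\,D_{k+1}(Z_2),
\]
where $\Delta=2D_k(Z_1)D_k(Z_3)/D_k(Z)$. Moreover, every bounded $Z$ satisfies
$D_{k+1}(Z)D_{k-1}(Z)\le c_kD_k(Z)^2$, with $c_k$ depending only on $k$.
\end{lemma}

\begin{proof}
Choose vectors $x_j$ and functionals $\theta_i$ of norm at most one such that
$U=(\theta_i(Zx_j))$ has $|\det U|\ge D_k(Z)/2$. Regard them as maps
$x\colon\R^k\to X$ and $\theta\colon Y\to\R^k$, so that $U=\theta Zx$. Put
$S=xU^{-1}\theta$. This has rank $k$, and $SZS=S$.

Let $y$ be an Auerbach basis of the span of the vectors $Z_1x_j$, and write
$Z_1x=yU_1$ with $U_1$ a $k\times k$ matrix. The entries of $U_1$ are values of
functionals of norm one on the vectors $Z_1x_j$, so $|\det U_1|\le D_k(Z_1)$.
Similarly, let $\eta$ be an Auerbach basis of the span of the functionals
$\theta_iZ_3$, and write $\theta Z_3=U_3\eta$. The coordinate functionals of
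$\eta$ extend to unit vectors of the bidual, which by Goldstine's theorem are
weak-$*$ limits of vectors in the unit ball. Hence $|\det U_3|\le D_k(Z_3)$.

Put $U_2=\eta Z_2y$. Then $U=U_3U_2U_1$, so
\[
G=yU_2^{-1}\eta\qquad\text{and}\qquad|\det U_2|^{-1}\le\Delta .
\]
The cofactors of $U_2$ have modulus at most $D_{k-1}(Z_2)$, which gives the
bound on $G$. For a unit vector $v$ and a unit functional $\phi$, the Schur
complement formula gives
\[
\phi\bigl((Z_2-Z_2GZ_2)v\bigr)\det U_2=
\det\begin{pmatrix}\eta Z_2y&\eta Z_2v\\\phi Z_2y&\phi Z_2v\end{pmatrix}.
\]
The right-hand side has modulus at most $D_{k+1}(Z_2)$, which gives the second
bound.

For the last assertion we may assume $D_{k+1}(Z)>0$. Take $Z_1$ and $Z_3$ to be
identities, and let $S$ and $S'$ be the operators of ranks $k+1$ and $k-1$ just
constructed, with $S'=0$ if $k=1$. The range of $S$ contains a unit vector $v$
with $S'Zv=0$. Since $v=SZv$,
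\[
1\le\|S\|\,\|Z-ZS'Z\|\le
c_k\frac{D_k(Z)}{D_{k+1}(Z)}\,\frac{D_k(Z)}{D_{k-1}(Z)}.\qedhere
\]
\end{proof}

Now consider Banach spaces $X_n$ and contractions $X_n\to X_{n+1}$, $n\in\Z$. For
$p\le q$ let $L_{p,q}\colon X_p\to X_q$ denote their composition. We write
$o(|p|+|q|)$ for a quantity whose modulus, for each $\epsilon>0$, is at most
$\epsilon(|p|+|q|)+c_\epsilon$ for all $p\le q$. We call the sequence
\emph{regular} if there are $\Lambda_k\in[-\infty,0]$, with $\Lambda_0=0$, such
that
\begin{align*}
\log D_k(L_{p,q})&=(q-p)\Lambda_k+o(|p|+|q|)&&\text{if }\Lambda_k>-\infty,\\
\log D_k(L_{p,q})&\le-b(q-p)+o(|p|+|q|)\ \text{ for every }b
&&\text{if }\Lambda_k=-\infty.
\end{align*}
If $\Lambda_k$ is finite then so is $\Lambda_{k-1}$, and we put
$\mu_k=\Lambda_k-\Lambda_{k-1}$. Otherwise we put $\mu_k=-\infty$. By the last
part of Lemma \ref{lem:cross}, $\mu_1\ge\mu_2\ge\cdots$.

The next proposition should be compared with the sequential theorems of
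\cite{Z26}. As in the midpoint construction of Lee \cite{L21}, we take data on
the interval $[-N,N]$ and transport them to its interior.

\begin{proposition}\label{prop:seq}
Suppose that the sequence is regular and that $\mu_k>\mu_{k+1}$. Then there are
projections $Q_p$ of rank $k$ on $X_p$ with $L_{p,q}Q_p=Q_qL_{p,q}$ and
$\|Q_p\|\le e^{o(|p|)}$, such that
\begin{align}
\|L_{p,q}(I-Q_p)\|&\le e^{\beta(q-p)+o(|p|+|q|)}
&&\text{for every real }\beta\ge\mu_{k+1},\label{eq:slow}\\
\|L_{p,q}v\|&\ge e^{\mu_k(q-p)-o(|p|+|q|)}\|v\|
&&\text{for all }v\in\ran Q_p.\label{eq:fast}
\end{align}
\end{proposition}

\begin{proof}
We may assume $\gamma:=\mu_k-\beta>0$. The construction will not depend on
$\beta$. Let $S_N$ be given by Lemma \ref{lem:cross} for $Z=L_{-N,N}$. For
$-N\le p\le q\le N$ put
\[
G^N_{p,q}=L_{-N,p}S_NL_{q,N}\colon X_q\to X_p,\qquad Q^N_p=G^N_{p,p}.
\]
Since $S_NZS_N=S_N$, each $Q^N_p$ is a projection of rank $k$. Directly from the
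definitions,
\[
G^N_{p,q}L_{p,q}=Q^N_p,\qquad L_{p,q}G^N_{p,q}=Q^N_q,\qquad
L_{p,q}Q^N_p=Q^N_qL_{p,q}.
\]
For the factorisation $Z=L_{q,N}L_{p,q}L_{-N,p}$, regularity gives
$\Delta\le e^{-\Lambda_k(q-p)+o(N)}$. So Lemma \ref{lem:cross} yields, uniformly
in $p$ and $q$,
\begin{equation}\label{eq:finite}
\|G^N_{p,q}\|\le e^{-\mu_k(q-p)+o(N)},\qquad
\|L_{p,q}(I-Q^N_p)\|\le e^{\beta(q-p)+o(N)}.
\end{equation}
For $|p|\le N$ we have
\begin{align*}
Q^{N+1}_p-Q^N_p&=Q^{N+1}_p(I-Q^N_p)-(I-Q^{N+1}_p)Q^N_p\\
&=G^{N+1}_{p,N}\,L_{p,N}(I-Q^N_p)-L_{-N,p}(I-Q^{N+1}_{-N})\,G^N_{-N,p}.
\end{align*}
By \eqref{eq:finite}, this has norm at most $e^{-\gamma(N-|p|)+o(N)}$. Hence
$Q^N_p$ converges in norm to an operator $Q_p$, and for some constant $c$,
\[
\|Q_p-Q^N_p\|\le ce^{-\gamma N/3}\qquad\text{whenever }N\ge2|p|.
\]
The limits $Q_p$ are projections of rank $k$, and $L_{p,q}Q_p=Q_qL_{p,q}$.

Fix integers $b\ge\max\{2,3|\beta|/\gamma\}$ and $N_0\ge1$ with
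$ce^{-\gamma N_0/3}\le1/2$. Given $p\le q$, take $N=b(|p|+|q|)+N_0$. Then
$o(N)=o(|p|+|q|)$ and
\[
\|Q_p-Q^N_p\|\le\tfrac12e^{-|\beta|(q-p)}.
\]
As $L_{p,q}$ is a contraction, \eqref{eq:finite} now gives \eqref{eq:slow}.
Taking $q=p$, it also gives the bound on $\|Q_p\|$. Finally, for
$v\in\ran Q_p$,
\[
\tfrac12\|v\|\le\|Q^N_pv\|\le\|G^N_{p,q}\|\,\|L_{p,q}v\|,
\]
which gives \eqref{eq:fast}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:zeroone} to $f_n(\omega)=\|L^{(n)}_\omega\|$. If $\delta=0$
almost everywhere, then (U) holds by (E4). Otherwise (B) holds. By (E2) they
cannot both hold.

Assume (B). Multiplying $L$ by $e^{-a}$ shifts all exponents equally, so we may
take $a=0$. On an invariant set of full measure define Lyapunov norms by
\[
\|v\|'_\omega=\sup_{n\ge0}\frac{\|L^{(n)}_\omega v\|}{K(\sigma^n\omega)}.
\]
We use only the properties
\begin{equation}\label{eq:adapted}
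K(\omega)^{-1}\|v\|\le\|v\|'_\omega\le K(\omega)\|v\|,\qquad
\|L_\omega v\|'_{\sigma\omega}\le\|v\|'_\omega .
\end{equation}
In particular, no measurability of these norms is needed. For fixed $\omega$ let
$X_n=(X_{\sigma^n\omega},\|\cdot\|')$ and $L_{p,q}=L^{(q-p)}_{\sigma^p\omega}$.
Norms and determinants of the operators written $L_{p,q}$ are always computed in
the new norms.

Choose $K_0$ so that $\Omega_0=\{K\le K_0\}$ has positive measure. Let $\PP_0$ be
the normalised restriction of $\PP$ to $\Omega_0$, and let $\tau_i$ be the $i$th
return time. The first return map is ergodic, and $\tau_i/i\to1/\PP(\Omega_0)$.
The functions
\[
h^k_i(\omega)=\log J_k\bigl(L^{(\tau_i(\omega))}_\omega\bigr),\qquad
\omega\in\Omega_0,
\]
computed in the original norms, are measurable by (M). They are subadditive over
the return map, and by (B) they are at most $2k\log K_0$. Kingman's theorem gives
\begin{equation}\label{eq:kingman}
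\frac{h^k_i}{\tau_i}\longrightarrow\Lambda_k:=
\PP(\Omega_0)\inf_i\frac1i\int h^k_i\,\mathrm{d}\PP_0\in[-\infty,0]
\end{equation}
almost everywhere on $\Omega_0$.

\begin{claim}\label{claim:regular}
For almost every $\omega$, the sequence $(L_{p,q})$ is regular, with the
constants $\Lambda_k$ of \eqref{eq:kingman}.
\end{claim}

\begin{proof}
Fix $k$ and $\epsilon\in\{1,1/2,1/3,\dots\}$, and write
$\phi(p,q)=\log D_k(L_{p,q})$. Since the operators are contractions,
$\phi\le\log k!$, and $\phi(p,q)$ does not increase when $[p,q]$ is enlarged.

Suppose that $\Lambda_k$ is finite. Then almost surely every $h^k_i$ is finite,
for if one were $-\infty$, so would all later ones be. By \eqref{eq:kingman}
there are a set $H\subset\Omega_0$ of positive measure and a constant $c$ such
that $|h^k_i-\tau_i\Lambda_k|\le\epsilon\tau_i+c$ on $H$ for all $i$. By Lemma
\ref{lem:compare} and \eqref{eq:adapted}, after increasing $c$ we have
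\[
|\phi(s,t)-(t-s)\Lambda_k|\le\epsilon(t-s)+c
\]
whenever $s<t$ are visits to $H$.

Given $p\le q$, let $p^-<p<p^+$ and $q^-<q<q^+$ be the neighbouring visits to
$H$. By (E1) they are within $o(|p|+|q|)$ of $p$ and $q$ respectively. We always
have $\phi(p,q)\ge\phi(p^-,q^+)$. If $p^+<q^-$, then
$\phi(p,q)\le\phi(p^+,q^-)$. If not, then $q-p=o(|p|+|q|)$ and we use
$\phi\le\log k!$. In every case
\[
|\phi(p,q)-(q-p)\Lambda_k|\le\epsilon(|p|+|q|)+o(|p|+|q|).
\]
If $\Lambda_k=-\infty$, choose $H$ on which $h^k_i\le-\tau_i/\epsilon+c$, and
repeat the upper estimate. There are only countably many pairs $(k,\epsilon)$,
so the claim follows.
\end{proof}

Put $\kappa=\lim\mu_k=\lim\Lambda_k/k$. Let $\lambda_1>\lambda_2>\cdots$ be the
distinct values of $\mu_k$ that exceed $\kappa$, let $r$ be their number, and let
$m_j$ be their multiplicities, which are finite. For $k=m_1+\dots+m_j$ we have
$\mu_k=\lambda_j$ and $\mu_{k+1}=\lambda_{j+1}$. Let $Q_p$ be the projections of
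Proposition \ref{prop:seq} for this $k$, and define $\Pi_j(\omega)=Q_0$. We also
put $\Pi_0=0$.

\begin{claim}\label{claim:char}
The kernel of $\Pi_j(\omega)$ consists of the $v$ with
$\dlimsup\frac1n\log\|L^{(n)}_\omega v\|\le\lambda_{j+1}$. Its range consists of
the $v$ having a backward orbit with
$\dlimsup\frac1n\log\|v_{-n}\|\le-\lambda_j$. Moreover
$Q_p=\Pi_j(\sigma^p\omega)$.
\end{claim}

\begin{proof}
By (E2) and \eqref{eq:adapted}, these conditions are the same in both norms. If
$Q_0v=0$, then \eqref{eq:slow} applies to $v$. If $Q_0v\ne0$, then
\begin{equation}\label{eq:lower}
\|L_{0,n}v\|'\ge\frac{\|L_{0,n}Q_0v\|'}{\|Q_n\|'}\ge e^{n\lambda_j-o(n)}
\end{equation}
by \eqref{eq:fast}. This identifies the kernel.

By \eqref{eq:fast}, $L_{-n,0}$ maps $\ran Q_{-n}$ bijectively onto $\ran Q_0$,
and each $v\in\ran Q_0$ has a backward orbit with
$\|v_{-n}\|'\le e^{-n\lambda_j+o(n)}\|v\|'$. Conversely, let $v$ have a backward
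orbit as in the claim, and take a real $\beta\in[\lambda_{j+1},\lambda_j)$. Then
\[
\|(I-Q_0)v\|'=\|L_{-n,0}(I-Q_{-n})v_{-n}\|'\le e^{\beta n+o(n)}\|v_{-n}\|',
\]
and the right-hand side tends to $0$ along a subsequence. This identifies the
range. The same argument at time $p$ shows that $Q_p$ and
$\Pi_j(\sigma^p\omega)$ have the same kernel and range.
\end{proof}

\begin{claim}\label{claim:ic}
For almost every $\omega$, $\frac1n\log\|L_{0,n}\|'_\ic\to\kappa$.
\end{claim}

\begin{proof}
As $\Pi_j$ has finite rank,
$\|L_{0,n}\|'_\ic\le\|L_{0,n}(I-\Pi_j(\omega))\|'$. By \eqref{eq:slow}, or by
regularity when $j=0$, the limit superior is at most $\lambda_{j+1}$ for every
integer $0\le j\le r$. So it is at most $\kappa$.

Since $h^k_i/k\le2\log K_0$, Fatou's lemma and \eqref{eq:kingman} give, for
each $i$,
\[
\kappa=\lim_{k\to\infty}\frac{\Lambda_k}{k}\le
\frac{\PP(\Omega_0)}{i}\int\log u\bigl(L^{(\tau_i(\omega))}_\omega\bigr)\,
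\mathrm{d}\PP_0(\omega).
\]
The integrands are measurable, bounded above and subadditive over the return
map. By Kingman's theorem,
$\lim_i\tau_i^{-1}\log u(L^{(\tau_i)}_\omega)\ge\kappa$ almost everywhere on
$\Omega_0$. For a typical $\omega\in\Omega$, fix a visit $t\le0$ to $\Omega_0$,
and let $n^+$ be the first visit after time $n$. By Lemma \ref{lem:compare} and
\eqref{eq:adapted},
\[
2K_0^2\|L_{0,n}\|'_\ic\ge2K_0^2\|L_{t,n^+}\|'_\ic\ge
u\bigl(L^{(n^+-t)}_{\sigma^t\omega}\bigr).
\]
Since $n^+/n\to1$, the limit inferior is at least $\kappa$.
\end{proof}

Define $V_j=\ker\Pi_{j-1}$ and $W_j=V_j\cap\ran\Pi_j$. Claim \ref{claim:char}
gives \eqref{eq:char}. It also shows that the kernels of the $\Pi_j$ decrease
with $j$ and that their ranges increase. Hence
$\ran\Pi_j=\ran\Pi_{j-1}\oplus W_j$ and $V_j=W_j\oplus V_{j+1}$, which is (i).
The projections are equivariant and $L_\omega$ is injective on
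$\ran\Pi_j(\omega)$, which gives (ii).

In the new norms, (iii)--(vi) hold with ordinary limits, as we now check. On
$V_j$ we have the upper bound \eqref{eq:slow} for $\Pi_{j-1}$, or, when $j=1$,
the bound from regularity. Together with \eqref{eq:lower} this gives (iii) for
$j\le r$, and together with \eqref{eq:fast} it gives (iv). Part (v) is contained
in Proposition \ref{prop:seq}, and (vi) is Claim \ref{claim:ic}. The lower bound
in (iii) for $j=r+1$ follows from (vi), because
$\|L_{0,n}\|'_\ic\le\|L_{0,n}|_{V_{r+1}}\|'\,\|I-\Pi_r\|'$. By
\eqref{eq:adapted}, returning to the original norms changes each logarithm by at
most $2\log K(\sigma^n\omega)+O(1)$. So (iii)--(vi) hold as stated.

Suppose that $L$ is Borel. Consider the pairs consisting of a point $\omega$ and
$m_j$ backward orbits whose initial vectors are linearly independent and which
satisfy the growth conditions for $W_j(\omega)$ in \eqref{eq:char}. They form a
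measurable subset of $\Omega\times(X^{\N})^{m_j}$ whose projection has full
measure. The selection theorem provides a measurable basis of $W_j$.

In cases (a) and (b), Lemma \ref{lem:tempered} gives (B) with $K=C_a$, and in
case (b) this function is tempered. With this choice of $K$, and after the
normalisation $a=0$, we may run the proof with the norms
$\|v\|'_\omega=\sup_n\|L^{(n)}_\omega v\|$. These satisfy \eqref{eq:adapted} and
dominate the original norms. So the upper bounds in (iii) hold along all times,
which proves (a).
\end{proof}

\section{Proof of the Multiplicative Ergodic Theorem for matrices}
\label{sec:matrixproof}

Lemma \ref{lem:zeroone} cannot be applied to a single vector, since the
directions $A^{(n)}(\omega)v$ need not form a stationary process. Instead we
place the vectors of interest inside finitely many subspaces that the cocycle
permutes.

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
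For a subspace $U\subset\R^d$ put
\[
\delta(\omega,U)=\sup_{a\in\N}\underline{d}
\{n:\|A^{(n)}(\omega)|_U\|\le e^{an}\}.
\]
This function is measurable on the product of $\Omega$ with each Grassmannian,
and is non-increasing in $U$. Because of the supremum over $a$, it is unaffected
by constant factors and by shifts of time. Hence
\begin{equation}\label{eq:delta}
\delta(\omega,U)=\delta(\sigma\omega,A(\omega)U),\qquad
\delta(\omega,U+U')\ge\delta(\omega,U)+\delta(\omega,U')-1.
\end{equation}
It follows that $V(\omega)=\{v:\delta(\omega,\R v)=1\}$ is a subspace, that
$\delta(\omega,V(\omega))=1$, and that
\begin{equation}\label{eq:addV}
\delta(\omega,U+V(\omega))=\delta(\omega,U).
\end{equation}
Also $V(\omega)=A(\omega)^{-1}V(\sigma\omega)$, so
$\dim V(\omega)\ge\dim V(\sigma\omega)$. The dimension is measurable by the
projection theorem, and is constant by (E3). Consequently $A(\omega)$ induces an
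isomorphism $\R^d/V(\omega)\to\R^d/V(\sigma\omega)$ for almost every $\omega$.

By the selection theorem, $V$ has a measurable orthonormal basis. In this basis
the restriction of $A$ to $V$ is a Borel cocycle. It does not satisfy (U), since
$\delta(\omega,V(\omega))=1$. Apply Theorem \ref{thm:main} to it. In finite
dimensions $\kappa=-\infty$ and $r$ is finite. If $V_{r+1}\ne\{0\}$, we add it as
a last space $W_\ell$ with exponent $-\infty$; it is measurable by
\eqref{eq:char}. This proves (i)--(iii).

By (E4), it remains to show that, almost surely, $\delta(\omega,\R v)=0$ for
every $v\notin V(\omega)$. Fix $\eta\in\{1,1/2,1/3,\dots\}$. Let $k(\omega)$ be
the greatest dimension of a subspace $U$ with $\delta(\omega,U)\ge\eta$, and let
$\U(\omega)$ be the non-empty set of such subspaces of dimension $k(\omega)$. By
\eqref{eq:addV}, each of them contains $V(\omega)$.

\begin{claim}\label{claim:finite}
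The set $\U(\omega)$ is finite.
\end{claim}

\begin{proof}
Suppose not, and let $Y$ be a subspace of least dimension among those containing
infinitely many members of $\U(\omega)$. Then $\dim Y>k(\omega)$, and each proper
subspace of $Y$ contains only finitely many members. We can therefore choose
members $U_1,U_2,\ldots\subset Y$ in turn, so that $U_i$ lies in no proper
subspace of $Y$ that is a sum of earlier ones. Any $d$ of them span $Y$: when
they are added in order, the dimension increases at each step until $Y$ is
reached.

Fix $R\ge d$ and $\epsilon>0$. Choose $a$ so that each of the sets
\[
S_i=\{n:\|A^{(n)}(\omega)|_{U_i}\|\le e^{an}\},\qquad i\le R,
\]
has lower density at least $\eta-\epsilon$. Let $S$ be the set of $n$ that lie in
at least $d$ of them. Since $\sum_{i\le R}\chi_{S_i}\le d+R\chi_S$, we have
$\underline{d}(S)\ge\eta-\epsilon-d/R$. For $n\in S$ we have
$\|A^{(n)}(\omega)|_Y\|\le ce^{an}$, where $c$ depends only on $U_1,\dots,U_R$.
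Thus $\delta(\omega,Y)\ge\eta-\epsilon-d/R$. Letting $R\to\infty$ and
$\epsilon\to0$ gives $\delta(\omega,Y)\ge\eta$, contrary to the definition of
$k(\omega)$.
\end{proof}

The map $U\mapsto A(\omega)U+V(\sigma\omega)$ is a dimension-preserving bijection
from the subspaces containing $V(\omega)$ to those containing $V(\sigma\omega)$.
By \eqref{eq:delta} and \eqref{eq:addV} it preserves $\delta$. So it carries
$\U(\omega)$ onto $\U(\sigma\omega)$. The functions $k(\omega)$ and
$\#\U(\omega)$ are therefore invariant. They are measurable by the projection
theorem, so they are almost everywhere equal to constants $k$ and $R$.

Use the selection theorem to list $\U(\omega)$ measurably as
$U_1(\omega),\dots,U_R(\omega)$. The bijection above defines measurable
permutations $\pi_\omega$ with
$A(\omega)U_i(\omega)\subset U_{\pi_\omega(i)}(\sigma\omega)$. The map
\[
\tilde\sigma(\omega,i)=(\sigma\omega,\pi_\omega(i))
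\]
is an automorphism of $\Omega\times\{1,\dots,R\}$ with the product of $\PP$ and
the uniform measure. As $\sigma$ is ergodic, every invariant set of positive
measure has measure at least $1/R$. So this space is a finite union of ergodic
components.

On each component the functions
$f_n(\omega,i)=\|A^{(n)}(\omega)|_{U_i(\omega)}\|$ are submultiplicative over
$\tilde\sigma$, and $\delta(\omega,U_i(\omega))\ge\eta$. By Lemma
\ref{lem:zeroone}, $\delta(\omega,U_i(\omega))=1$ almost everywhere. Hence
$U_i(\omega)=V(\omega)$ and $k=\dim V(\omega)$.

If $v\notin V(\omega)$ had $\delta(\omega,\R v)\ge\eta$, then by \eqref{eq:addV}
the space $V(\omega)+\R v$ would contradict the maximality of $k$. Letting
$\eta\to0$ through its countably many values proves (iv).
\end{proof}

\end{document}
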